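\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\def\ee{\varepsilon}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of dimension reduction for slow-fast,
piecewise-linear, continuous systems of ODEs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A slow-fast system that is continuous and piecewise-linear typically has a
critical manifold with a corner, and at the corner Fenichel's theory is
unavailable. Simpson showed that if this manifold is globally stable, then
orbits that start within $\cO(\ee)$ of it, over a strong trapping region of the
reduced system, stay within $\cO(\ee)$ of it for all time. His proof first
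upgrades global stability to an exponential estimate that is uniform along the
manifold. Here the theorem is proved with no such estimate. Escaping orbits are
rescaled by their distance from the manifold. In the limit they produce a
solution of the layer equations, or of one of their two linear pieces, that
fails to converge. The tools are a convergent subsequence and one application
of Gr\"onwall's inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When some variables of a system of ODEs relax much faster than the others, one
hopes to eliminate them. Setting the time-scale ratio $\ee$ to zero confines the
slow motion to a critical manifold $\cM_0$. If the system is smooth and $\cM_0$
is normally hyperbolic, Fenichel's theory \cite{Fe79} shows that this
description is accurate to $\cO(\ee)$.

Continuous, piecewise-linear (PWL) systems arise as leading-order approximations
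near boundary equilibrium bifurcations \cite{DiBu08}. For these systems
Fenichel's theory applies on each side of the switching manifold \cite{PrTe16},
but not across it. The difficulty is real, because joining two stable linear
systems continuously can produce an unstable system \cite{CaFr06}. Theorems of
Tikhonov type \cite{Ho66,LoSa98} replace normal hyperbolicity by asymptotic
stability, but then yield convergence without a rate.

Simpson \cite[Theorem 4.1]{Si18} obtained the rate $\cO(\ee)$, for all time,
when $\cM_0$ is globally stable. His proof, the only one known to us, has three
parts. The first and longest shows that the layer equations converge
exponentially, uniformly along $\cM_0$ (Lemma 3.2 and Appendix C of
\cite{Si18}). It treats the equilibrium on the switching manifold separately,
and for the other equilibria joins together estimates from three regions of
phase space. The second part compares the flows for $\ee > 0$ and $\ee = 0$
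(Lemma 4.2 and Appendix D). The third iterates these two results over successive
intervals of time.

In this paper the three parts are replaced by one limit. Seen from a point of
$\cM_0$, the layer equations depend on a single number $h$, the signed distance
from that point to the switching manifold. The values $h = \pm\infty$ also make
sense: they give the two linear pieces. So the family of layer equations is
{\em compact}, as well as being closed under rescaling. If the theorem were
false, rescaled orbits would therefore converge to a solution of one member of
the family that never enters the open unit ball. But all such solutions tend to
zero. As only one limiting solution is examined, no rate of convergence and no
uniformity is needed.

The general ideas behind this argument are classical. For homogeneous systems,
the use of scaling to pass from attraction to robust stability is found in Lasota
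and Strauss \cite{LaSt71} and Filippov \cite{Fi88}, and a related blow-up is
applied to boundary equilibria in \cite{Si21}. Passing to a limit along a
sequence of orbit segments is the method of limiting equations \cite{Ar77}.
Singular perturbations of homogeneous systems are studied through
input-to-state stability in \cite{MeEf23}. From \cite{Si18} we keep the setting,
the calculation of $\cM_0$, and the short treatment of the boundary of the
trapping region. Our contribution is to compactify the layer equations and
apply the scaling directly to orbits of the full system. No result of these
papers is assumed.

We recall the system in \S\ref{sec:system} and construct the compact family in
\S\ref{sec:limit}. The theorem is stated and proved in \S\ref{sec:main}, and
\S\ref{sec:conc} contains closing comments.

\section{The slow-fast system}
\label{sec:system}

Let $x \in \R^k$ be fast and $y \in \R^{n-k}$ be slow. We write $e_i$ for
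standard basis vectors, $J_m = [\,0~e_1 \cdots e_{m-1}\,]$ for the $m \times m$
shift matrix, and $\|\cdot\|$ for the Euclidean norm. The slow-fast observer
canonical form of \cite{Si18} is
\begin{equation}
\begin{aligned}
\dot{x} &= f(x,y_1;\ee), & \qquad
f(x,y_1;\ee) &= J_k x - a^X(\ee) x_1 + e_k y_1 \,, \\
\dot{y} &= \ee g(x,y;\ee), &
g(x,y;\ee) &= J_{n-k} y - b^X(\ee) x_1 + e_{n-k} \mu,
\end{aligned}
\label{eq:system}
\end{equation}
where $X = L$ for $x_1 \le 0$ and $X = R$ for $x_1 \ge 0$, and $\mu \in \R$ is
fixed. We suppose that $a^X(\ee) \in \R^k$ and $b^X(\ee) \in \R^{n-k}$ are
continuous on an interval $[0,\ee_1]$, with $a^X(\ee) = a^X(0) + \cO(\ee)$.
This covers the $C^1$ dependence on $\ee$ assumed in \cite{Si18}. The vector
field is globally Lipschitz in $z = (x,y)$, so it has a flow $\varphi_t(z;\ee)$
defined for all $t$.

\section{The slow-fast limit}
\label{sec:limit}

We first recall the critical manifold and the stability assumption,
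\S\ref{sub:M0}. We then view the layer equations from this manifold,
\S\ref{sub:G}.

\subsection{The critical manifold and global stability}
\label{sub:M0}

With $\ee = 0$ the slow variable is frozen, and $x$ obeys the
{\em layer equations}
\begin{equation}
\dot{x} = f(x,y_1;0) = A_X x + e_k y_1 \,, \qquad
A_X = J_k - a^X(0) e_1^{\sf T}.
\label{eq:layer}
\end{equation}
Assume throughout that the eigenvalues of $A_L$ and $A_R$ lie in the open left
half-plane. Then $a^X_k(0) = \det(-A_X) > 0$. The last row of
$A_X x + e_k y_1 = 0$ reads $a^X_k(0) x_1 = y_1$, so forces $x_1$ to have the
sign of $y_1$. Hence \eqref{eq:layer} has exactly one equilibrium,
\begin{equation}
H(y_1) = \begin{cases}
-A_L^{-1} e_k y_1 \,, & y_1 \le 0, \\
-A_R^{-1} e_k y_1 \,, & y_1 \ge 0.
\end{cases}
\nonumber
\end{equation}
The function $H$ is Lipschitz, and its first component
$H_1(y_1) = y_1 / a^X_k(0)$ takes every real value. The
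{\em critical manifold} $\cM_0$ is the graph $x = H(y_1)$. On it, with
$\tau = \ee t$, the {\em reduced system} is
\begin{equation}
\frac{dy}{d\tau} = g(H(y_1),y;0).
\label{eq:reduced}
\end{equation}

\begin{definition}
The manifold $\cM_0$ is {\em globally stable} if, in addition to the eigenvalue
assumption, each $H(y_1)$ is globally asymptotically stable for \eqref{eq:layer}.
\end{definition}

\subsection{A compact family of layer equations}
\label{sub:G}

Write $s^+ = \max(s,0)$ and $c = a^L(0) - a^R(0)$, so that
$f(x,y_1;0) = A_L x + c\, x_1^+ + e_k y_1$. Subtracting $f(H(y_1),y_1;0) = 0$
gives
\begin{equation}
f(H(y_1) + v,y_1;0) = G(v,H_1(y_1)),
\label{eq:shift}
\end{equation}
where
\begin{equation}
G(v,h) = A_L v + c \left[ (v_1 + h)^+ - h^+ \right].
\nonumber
\end{equation}
Three properties of $G$ can be read from this formula.
\begin{itemize}
\item[(a)]
$G(rv,rh) = r G(v,h)$ for all $r > 0$.
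\item[(b)]
$G(v,h) = A_L v$ if $h \le -|v_1|$, and $G(v,h) = A_R v$ if $h \ge |v_1|$.
Thus $G$ extends continuously to $\R^k \times [-\infty,\infty]$, with
$G(v,-\infty) = A_L v$ and $G(v,\infty) = A_R v$.
\item[(c)]
$G$ is Lipschitz in $v$, with constant $K = \|A_L\| + \|c\|$ for every $h$.
\end{itemize}
Here $[-\infty,\infty]$ is compact, with metric $|\arctan h - \arctan h'|$.

\begin{lemma}
If $\cM_0$ is globally stable and $h \in [-\infty,\infty]$, then every solution
of $\dot{v} = G(v,h)$ tends to $0$ as $t \to \infty$.
\label{le:attract}
\end{lemma}

\begin{proof}
For $h = \pm\infty$ this is the eigenvalue assumption. Otherwise $h = H_1(y_1)$
for some $y_1$. Then $H(y_1) + v(t)$ solves \eqref{eq:layer}, by
\eqref{eq:shift}, so tends to $H(y_1)$.
\end{proof}

\section{Orbits of the full system}
\label{sec:main}

We now take $\ee > 0$. Simpson's theorem is proved in \S\ref{sub:theorem}, and
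two by-products of the proof are noted in \S\ref{sub:remarks}.

\subsection{Confinement near the critical manifold}
\label{sub:theorem}

For compact $\Omega \subset \R^{n-k}$ and $\delta > 0$, define the compact tube
\begin{equation}
\Omega_\delta = \left\{ (x,y) \,\middle|\, y \in \Omega,~
\|x - H(y_1)\| \le \delta \right\}.
\nonumber
\end{equation}

\begin{definition}
A compact set $\Omega \subset \R^{n-k}$ with smooth boundary is a
{\em strong trapping region} if it traps the orbits of \eqref{eq:reduced} and
the vector field of \eqref{eq:reduced} is nowhere tangent to $\partial\Omega$.
That is, the vector field points strictly into $\Omega$ at every point of
$\partial\Omega$.
\end{definition}

\begin{theorem}[Simpson \cite{Si18}]
Let $\cM_0$ be globally stable and $\Omega$ be a strong trapping region.
Then there are constants $N \ge M > 0$ and $\ee_{\rm max} \in (0,\ee_1]$ for which
\begin{equation}
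\varphi_t(z;\ee) \in \Omega_{\ee N} \quad \text{whenever} \quad
0 < \ee < \ee_{\rm max} \,,~~ z \in \Omega_{\ee M} \,,~~ t \ge 0.
\label{eq:main}
\end{equation}
\label{th:main}
\end{theorem}

We use Gr\"onwall's inequality in the following form. If $w$ is Lipschitz on
$[0,s]$ and $\|\dot{w}\| \le K \|w\| + \rho$ almost everywhere, where
$\rho \ge 0$, then $\|w(s)\| \le (\|w(0)\| + \rho s)\, {\rm e}^{Ks}$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Along an orbit of \eqref{eq:system} write
\begin{equation}
u(t) = x(t) - H(y_1(t)), \qquad p(t) = H_1(y_1(t)).
\nonumber
\end{equation}

\noindent{\bf Step 1: Motion in a fixed tube.}
Since $\partial\Omega$ is compact and $g$ is continuous, there is
$\delta \in (0,\ee_1]$ such that $g(x,y;\ee)$ points strictly into $\Omega$
whenever $y \in \partial\Omega$, $\|x - H(y_1)\| \le \delta$, and
$\ee \le \delta$. So for $0 < \ee \le \delta$, the variable $y$ cannot leave
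$\Omega$ while $\|u\| \le \delta$.

On $\Omega_\delta$ both $f(x,y_1;\ee) - f(x,y_1;0)$ and $\dot{y}$ are uniformly
$\cO(\ee)$. As $H$ is Lipschitz, $H(y_1(t))$ is Lipschitz in $t$ with constant
$\cO(\ee)$ while the orbit is in $\Omega_\delta$. By \eqref{eq:shift} there is
therefore a constant $C$, independent of $\ee$ and the orbit, such that
\begin{equation}
\|\dot{u} - G(u,p)\| \le C \ee, \qquad |\dot{p}| \le C \ee,
\label{eq:error}
\end{equation}
almost everywhere on any time interval spent in $\Omega_\delta$.

\medskip
\noindent{\bf Step 2: Rescale escaping orbits.}
We claim that \eqref{eq:main} holds with
\begin{equation}
M = j, \qquad N = j^2, \qquad \ee_{\rm max} = \delta / j^2,
\nonumber
\end{equation}
for all sufficiently large integers $j$. Suppose instead that it fails for
infinitely many $j \ge 2$. For each of these there is $\ee < \delta/j^2$ and an
orbit that starts in $\Omega_{\ee j}$ and leaves $\Omega_{\ee j^2}$. By Step 1,
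$\|u\|$ must reach $\ee j^2$, and the orbit lies in $\Omega_\delta$ up to the
first time that it does so. Move the origin of time to the last earlier moment at
which $\|u\| = \ee j$, and let $t_j$ be the time at which $\ee j^2$ is reached.
On $[0,t_j]$ put
\begin{equation}
v_j = \frac{u}{\ee j}, \qquad h_j = \frac{p}{\ee j}.
\nonumber
\end{equation}
By construction,
\begin{equation}
\|v_j(0)\| = 1, \qquad \|v_j(t)\| \ge 1 \text{~on~} [0,t_j], \qquad
\|v_j(t_j)\| = j,
\label{eq:escape}
\end{equation}
and by \eqref{eq:error} and (a), almost everywhere on $[0,t_j]$,
\begin{equation}
\|\dot{v}_j - G(v_j,h_j)\| \le \frac{C}{j}, \qquad |\dot{h}_j| \le \frac{C}{j}.
\label{eq:scaled}
\end{equation}

\noindent{\bf Step 3: Take the limit.}
Pass to a subsequence along which $v_j(0)$ converges and
$h_j(0) \to h \in [-\infty,\infty]$. Let $v$ solve $\dot{v} = G(v,h)$ with
$v(0) = \lim v_j(0)$. By Lemma \ref{le:attract} we can fix $T > 0$ with
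$\|v(T)\| \le \frac{1}{2}$. Let $s_j = \min(t_j,T)$.

On $[0,s_j]$ we have $|h_j(t) - h_j(0)| \le CT/j$, so $h_j(t) \to h$ uniformly.
By (b), $G$ is uniformly continuous on the compact set
$v([0,T]) \times [-\infty,\infty]$, hence
\begin{equation}
\rho_j = \max_{0 \le t \le s_j} \|G(v(t),h_j(t)) - G(v(t),h)\| \to 0.
\nonumber
\end{equation}
By \eqref{eq:scaled} and (c),
$\|\dot{v}_j - \dot{v}\| \le K \|v_j - v\| + \rho_j + C/j$ almost everywhere on
$[0,s_j]$. Gr\"onwall's inequality gives
\begin{equation}
\|v_j(s_j) - v(s_j)\| \le
\left( \|v_j(0) - v(0)\| + \left( \rho_j + \tfrac{C}{j} \right) T \right)
{\rm e}^{KT} \to 0.
\label{eq:close}
\end{equation}
However, by \eqref{eq:escape} the left side of \eqref{eq:close} is at least
$\frac{1}{2}$ if $s_j = T$, and at least $j - \max_{[0,T]} \|v\|$ if
$s_j = t_j$. For large $j$ both are impossible, which proves the claim.
\end{proof}

\subsection{By-products of the proof}
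\label{sub:remarks}

First, $M$ can be prescribed. Given any $M > 0$, take $j \ge M$ large enough for
the claim in Step 2. Since $\Omega_{\ee M} \subset \Omega_{\ee j}$, we obtain
\eqref{eq:main} with $N = j^2$.

Second, Lyapunov stability was never used. Global stability entered only through
Lemma \ref{le:attract}, which needs just the eigenvalue assumption and the
convergence of each solution of \eqref{eq:layer} to $H(y_1)$.

\section{Discussion}
\label{sec:conc}

An $\cO(\ee)$ bound in singular perturbation theory is usually derived from an
exponential rate of attraction. For \eqref{eq:system} this intermediate step can
be skipped. Magnifying an orbit by $1/(\ee j)$ leaves the family $G$ unchanged
and shrinks the perturbation to $\cO(1/j)$, so convergence alone is enough. The
point of $\cM_0$ being followed may be much further from the switching manifold
than the scale of the magnification, and the values $h = \pm\infty$ account for
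this.

The argument gives no formula for $M$ or $N$. In \cite{Si18} these are expressed
through the constants of the exponential estimate, although those constants are
themselves obtained by compactness. We have not addressed Conjecture 3.3 of
\cite{Si18}, which asks whether, given the eigenvalue assumption, global
stability follows from the asymptotic stability of $H(0)$ alone. It would also be
of interest to apply the same magnification to continuous systems with nonlinear
pieces, where one expects the limit to involve the PWL approximation at a point
of the critical manifold.

\end{document}
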